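\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The isomorphism problem for integral crossed products]{The isomorphism problem for integral crossed products attached to free minimal Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a free minimal action on the Cantor set is not determined, up to continuous orbit equivalence, by its algebraic crossed product over the integers. One ring can arise from continuum many inequivalent actions of a single metabelian group, and one finitely generated ring can arise from infinitely many inequivalent subshifts over solvable groups. The isomorphisms are explicit and come from combining Fourier transforms in two different characteristics.
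\end{abstract}

\maketitle

\section{Introduction}

Steinberg algebras, the ring-theoretic counterparts of groupoid C*-algebras, were introduced in \cite{Ste1} and \cite{CFST}. For an action of a countable group $\Lambda$ on a Cantor set $X$, the Steinberg algebra over a commutative ring $R$ is the algebraic crossed product $C(X,R)\rtimes\Lambda$. Much work has gone into recovering the dynamics from this ring. Following Renault's theorem on Cartan pairs \cite{Ren}, it was shown that over an integral domain, the ring together with its diagonal $C(X,R)$ determines a free action up to continuous orbit equivalence (see \cite{ABHS}, \cite{BeGo}, \cite{CaRo} and \cite{Ste2}). The recent reconstruction theorems in \cite{BJK} and \cite{BCLN} likewise start from a distinguished subsemigroup. For $R=\Z$, it is enough to know the involution instead of the diagonal. This was found for graphs in \cite{JoSo} and \cite{Car}, and in general in \cite{Ste3}.

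These results leave open whether the ring $C(X,\Z)\rtimes\Lambda$ by itself determines a free minimal action. This is the dynamical version of the isomorphism problem for integral group rings. Hertweck's counterexample to the latter \cite{Her} does not decide it, because a group consists of isotropy only, while a free action has none. Among operator algebras, the Fourier transform is a well-known way of identifying crossed products of different actions (see \cite{OzPo} and \cite{CuLi}). But it requires denominators, and it respects the involution, which a counterexample over $\Z$ cannot do.

It turns out that both obstacles can be removed at once. A Fourier transform in characteristic $p$ only produces powers of $p$ as denominators, and two such transforms for different primes can be assembled into an integer matrix with integer inverse. This matrix intertwines two affine actions of a finite abelian group, of which only one has a fixed point. Infinite tensor products then give isomorphisms between crossed products of free minimal actions. In these actions the finite group no longer appears as a stabilizer, and the main task is to show that it can still be read off from the orbit structure.

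The outcome is a negative answer in two forms. There is a countable metabelian group with continuum many free minimal Cantor actions which have the same integral crossed product, although no two of them are continuously orbit equivalent, even after restriction to clopen sets. There are also infinitely many free minimal subshifts over finitely generated solvable groups with this property, and their common crossed product is a finitely generated ring. Both cardinalities are the largest possible. The isomorphisms persist over every ring of coefficients.

We begin with the equivalence relations involved and the known rigidity theorems (Section~\ref{review}). We then construct the integer matrix (Section~\ref{dual}), define two families of actions (Section~\ref{systems}) and identify their crossed products (Section~\ref{iso}). After that, we study what an equivalence between these actions has to preserve (Section~\ref{symm}). A counting argument finishes the proof (Section~\ref{final}).

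\section{Review}
\label{review}

By a \emph{system} we mean a free minimal action of a countable group $\Lambda$ on a Cantor set $X$. We write $C(X,\Z)$ for the ring of locally constant integer functions. The crossed product $C(X,\Z)\rtimes\Lambda$ consists of the finite sums $\sum f_\lambda u_\lambda$, where $u_\lambda f u_\lambda^{-1}=f\circ\lambda^{-1}$. It carries the involution $(fu_\lambda)^*=u_\lambda^{-1}f$. Tensoring with a commutative ring $R$ gives $C(X,R)\rtimes\Lambda$.

Two systems $(\Lambda,X)$ and $(\Lambda',X')$ are \emph{Kakutani equivalent} if their transformation groupoids have isomorphic restrictions to nonempty clopen sets $U\subseteq X$ and $U'\subseteq X'$ (see \cite{Mat}). In other words, there is a homeomorphism $\varphi\colon U\to U'$ such that, for every $\lambda\in\Lambda$, we have $\varphi(\lambda x)=\lambda'\varphi(x)$ with an element $\lambda'\in\Lambda'$ which depends locally constantly on $x\in U\cap\lambda^{-1}U$, and the same holds for $\varphi^{-1}$. The case $U=X$, $U'=X'$ is \emph{continuous orbit equivalence} (see \cite{Li}).

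For systems, the rigidity results mentioned above read as follows. They enter only in our closing comments.

\begin{theorem}[\cite{ABHS}, \cite{BeGo}, \cite{Ste2}]
\label{diag}
Two systems are continuously orbit equivalent if and only if there is a ring isomorphism $C(X,\Z)\rtimes\Lambda\to C(X',\Z)\rtimes\Lambda'$ which maps $C(X,\Z)$ onto $C(X',\Z)$.
\end{theorem}

\begin{theorem}[\cite{Ste3}]
\label{star}
Every ring isomorphism $C(X,\Z)\rtimes\Lambda\to C(X',\Z)\rtimes\Lambda'$ which respects the involutions maps $C(X,\Z)$ onto $C(X',\Z)$.
\end{theorem}

It is convenient to extend a Kakutani equivalence $\varphi$ to all of $X$. By minimality, there is a locally constant map $b\colon X\to\Lambda$ with $b(x)x\in U$ for all $x$ and $b=1$ on $U$. The map $\Phi(x)=\varphi(b(x)x)$ is continuous, and its fibres have at most $|b(X)|$ elements. By freeness, the equation
\begin{equation}
\label{coc}
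\Phi(\lambda x)=c(\lambda,x)\,\Phi(x)
\end{equation}
defines a map $c\colon\Lambda\times X\to\Lambda'$. It is locally constant and satisfies the cocycle identity $c(\lambda\mu,x)=c(\lambda,\mu x)c(\mu,x)$. We denote by $b'$, $\Phi'$ and $c'$ the corresponding objects for $\varphi^{-1}$. Note that
\begin{equation}
\label{inv}
\Phi(\Phi'(x'))=b'(x')x'\quad\text{for all }x'\in X'.
\end{equation}

\section{A duality over the integers}
\label{dual}

Let $p$ be a prime, $q=p^2$ and $V_p=\F_q^2$. The additive group $\F_q$ acts on $V_p$ in two ways:
\[
\rho^a_g(u,s)=(u,\ s+gu+ag^p),\qquad a\in\{0,1\}.
\]
The action $\rho^0$ is linear. The action $\rho^1$ has no fixed point, since for given $u$ the equation $gu+g^p=0$ has at most $p$ solutions $g$. For a set $V$, we write $\Z[V]$ for the free abelian group with basis $[v]$, $v\in V$.

\begin{lemma}
\label{fourier}
There are endomorphisms $J_p$, $J_p'$ of $\Z[V_p]$ such that, for all $g\in\F_q$,
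\[
J_p\rho^0_g=\rho^1_gJ_p,\qquad J_p'\rho^1_g=\rho^0_gJ_p',\qquad J_pJ_p'=J_p'J_p=p^4.
\]
\end{lemma}

\begin{proof}
Let $\psi(s)=\exp(2\pi i\Tr(s)/p)$, where $\Tr\colon\F_q\to\F_p$ is the trace. The vectors
\[
f_{u,\xi}=\sum_{s\in\F_q}\psi(-\xi s)\,[u,s],\qquad u,\xi\in\F_q,
\]
form a basis of $\C[V_p]$. As $g^{p^2}=g$, we have $\Tr(\xi g^p)=\Tr(\xi^pg)$. Hence
\[
\rho^a_gf_{u,\xi}=\psi\bigl(g\xi(u+a\xi^{p-1})\bigr)f_{u,\xi}.
\]
So the invertible map $J\colon f_{u,\xi}\mapsto f_{u-\xi^{p-1},\xi}$ satisfies $J\rho^0_g=\rho^1_gJ$. Fourier inversion gives
\[
qJ^{\pm1}[u,s]=\sum_{s'\in\F_q}\ \sum_{\xi\in\F_q}\psi(\xi(s-s'))\,[u\mp\xi^{p-1},s'].
\]
The function $\xi\mapsto\xi^{p-1}$ is constant on each $\F_p^\times$-orbit in $\F_q$, and the sum of $\psi(\xi(s-s'))$ over such an orbit is $1$, $-1$ or $p-1$. Thus $J_p=qJ$ and $J_p'=qJ^{-1}$ have integer entries.
\end{proof}

Now take a second prime $\ell\neq p$, and put
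\[
F=\F_{p^2}\times\F_{\ell^2}\cong(\Z/p\ell\Z)^2,\qquad V=V_p\times V_\ell.
\]
For $a,a'\in\{0,1\}$, let $\rho^{a,a'}$ be the product action of $F$ on $V$. Then $\rho^{a,a'}_gv=\rho^{0,0}_gv+a\nu_p(g)+a'\nu_\ell(g)$ with certain elements $\nu_p(g)\in V_p$ and $\nu_\ell(g)\in V_\ell$.

Let $D=V\rtimes\Z/2\Z$ be the generalized dihedral group. We write its elements as $(v,\varepsilon)$ with $\varepsilon\in\{0,1\}$, so that
\[
(v,\varepsilon)(v',\varepsilon')=\bigl(v+(-1)^\varepsilon v',\ \varepsilon+(-1)^\varepsilon\varepsilon'\bigr).
\]
We define two actions of $F$ on the set $D$ by
\[
\pi^0_g(v,\varepsilon)=(\rho_g^{\varepsilon,\varepsilon}v,\ \varepsilon),\qquad
\pi^1_g(v,\varepsilon)=(\rho_g^{1-\varepsilon,\varepsilon}v,\ \varepsilon).
\]
Both are faithful. The formula for the product shows that $\pi^0_g$ is an automorphism of $D$ and that
\begin{equation}
\label{affine}
\pi^1_g(d)=\pi^0_g(d)\cdot(\nu_p(g),0)\quad\text{for all }d\in D.
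\end{equation}
In particular, $\pi^0$ fixes the identity of $D$. On the other hand, $\pi^1$ has no fixed point, because one of the numbers $1-\varepsilon$ and $\varepsilon$ is always $1$.

\begin{proposition}
\label{matrix}
There is an automorphism $M$ of the abelian group $\Z[D]$ with $M\pi^0_g=\pi^1_gM$ for all $g\in F$.
\end{proposition}

\begin{proof}
Let $L_{aa'}$ be $\Z[V]=\Z[V_p]\otimes\Z[V_\ell]$ with the action $\rho^{a,a'}$. We need an isomorphism of $F$-modules $L_{00}\oplus L_{11}\to L_{10}\oplus L_{01}$. Let $J_p,J_p'$ act on the first tensor factor and $J_\ell,J_\ell'$ on the second. These four operators commute. Choose integers $k,m$ with $kp^4-m\ell^4=1$. By Lemma~\ref{fourier},
\[
M=\begin{pmatrix}J_p&mJ_\ell'\\ J_\ell&kJ_p'\end{pmatrix}
\quad\text{is equivariant and has the inverse}\quad
\begin{pmatrix}kJ_p'&-mJ_\ell'\\ -J_\ell&J_p\end{pmatrix}.\qedhere
\]
\end{proof}

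That different actions of a finite group can have isomorphic integral permutation modules is classical. See \cite{Con} for the local theory, \cite{Sco} for a transitive example and \cite{KLMRS} for recent work. What matters for us is the compatibility (\ref{affine}) with a group structure, which will allow us to construct free actions. The shape of $M$ is that of a tensor product of matrix factorizations (compare \cite{Yos}).

\section{Two families of systems}
\label{systems}

Throughout, $\Gamma=\Z^2$, and $S\subseteq\Gamma$ consists of the two standard generators and their negatives. For a group $F$ as above, we fix a surjective homomorphism $\Gamma\to F$, $\gamma\mapsto\bar\gamma$. Its kernel is $p\ell\Gamma$.

\subsection{Profinite systems}

Choose distinct odd primes $p_1,\ell_1,p_2,\ell_2,\dots$, and let $F_j$, $D_j$ and $M_j$ be the objects of Section~\ref{dual} for the pair $(p_j,\ell_j)$. Let
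\[
\Delta=\Bigl(\bigoplus_jD_j\Bigr)\rtimes\Gamma,
\]
where $\Gamma$ acts on each $D_j$ through $\pi^0$. This group is metabelian: the sum of the subgroups $V\subseteq D_j$ is abelian and normal, with abelian quotient.

For $e=(e_j)\in\{0,1\}^{\N}$, we let $\Delta$ act on
\[
Y_e=\Bigl(\prod_jD_j\Bigr)\times\Z_2^2,
\]
where $\Z_2$ denotes the $2$-adic integers. The group $\bigoplus_jD_j$ acts by left translations. An element $\gamma\in\Gamma$ acts by $\pi^{e_j}_{\bar\gamma}$ on $D_j$ and by translation on $\Z_2^2$. By (\ref{affine}), this defines an action of $\Delta$.

\subsection{Subshifts}

For the second family, let $F$, $D$ and $M$ belong to the pair $(p,\ell)=(2,3)$. Put $E=D\times\F_2$, and consider the compact group $W=E^{\Z}$. We write its elements as $w=(d,\kappa)$ with $d\in D^{\Z}$ and $\kappa\in\F_2^{\Z}$, and we refer to the indices $i\in\Z$ as sites. Let $N\subseteq W$ be the dense subgroup of finitely supported elements. The shift is denoted by $\sigma$, so that $(\sigma w)_i=w_{i+1}$.

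Fix a parameter $n\in\{0,1,2,\dots\}\cup\{\infty\}$, and define elements of $\F_2=\{0,1\}$ by
\[
\theta_i(\kappa)=\kappa_i+\kappa_{i+n}\ \text{ if }n<\infty,\qquad\theta_i(\kappa)=1\ \text{ if }n=\infty.
\]
The formula
\[
g*(d,\kappa)=\Bigl(\bigl(\pi_g^{\theta_i(\kappa)}d_i\bigr)_{i\in\Z},\ \kappa\Bigr)
\]
gives an action of $F$ on $W$ which commutes with $\sigma$.

The element $(\nu_2(g),0)$ in (\ref{affine}) is central and has order at most $2$. For $n<\infty$, the maps $\theta_i$ are additive, so $w\mapsto g*w$ is an automorphism of $W$ which preserves $N$. We call it $\alpha_g$. For $n=\infty$, we take the same $\alpha_g$ as for $n=0$. In all cases,
\begin{equation}
\label{normal}
g*(aw)=\alpha_g(a)\,(g*w)\quad\text{for }a\in N,\ w\in W.
\end{equation}

Let $\Sigma$ be a Sturmian subshift. We only use that $\Sigma$ is an infinite subshift on which every nonzero power of the shift is minimal, and hence has no fixed point. The group $\Gamma$ acts on $\Sigma^2$ coordinatewise. We set
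\[
\Lambda_n=N\rtimes(\Gamma\times\langle t\rangle),\qquad X_n=W\times\Sigma^2\times\Sigma,
\]
where $\langle t\rangle$ is infinite cyclic, $\gamma$ acts on $N$ by $\alpha_{\bar\gamma}$, and $t$ acts by $\sigma$. By (\ref{normal}), the group $\Lambda_n$ acts on $X_n$ via
\begin{align*}
a(w,y,z)&=(aw,y,z),\\
\gamma(w,y,z)&=(\bar\gamma*w,\gamma y,z),\\
t(w,y,z)&=(\sigma w,y,\sigma z).
\end{align*}
The letters $w$, $y$ and $z$ will always denote these three components. Note that $\Lambda_\infty=\Lambda_0$.

\begin{lemma}
\label{basic}
The actions $(\Delta,Y_e)$ and $(\Lambda_n,X_n)$ are systems. The group $\Lambda_n$ is finitely generated and solvable of derived length at most $3$, the system $X_n$ is a subshift, and the ring $C(X_n,\Z)\rtimes\Lambda_n$ is finitely generated.
\end{lemma}

\begin{proof}
The group $\Gamma\times\langle t\rangle$ acts freely and minimally on $\Sigma^2\times\Sigma$. So an element of $\Lambda_n$ with a fixed point lies in $N$, and is therefore trivial. A closed invariant set is invariant under all left translations by $W$, so it is empty or equal to $X_n$. The same argument applies to $Y_e$.

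The group $\Lambda_n$ is generated by $\Gamma$, $t$ and one copy of $E$. Its quotient by the abelian normal subgroup $\bigoplus_{\Z}V$ is the metabelian group $(\F_2^2\wr\Z)\times\Gamma$. Finally, consider the finite partition of $X_n$ given by the symbols of $w$, $y$ and $z$ at the origin. Its translates separate points. Thus $X_n$ is a subshift, and the characteristic functions of these translates generate $C(X_n,\Z)$.
\end{proof}

\section{Explicit isomorphisms}
\label{iso}

\begin{proposition}
\label{rings}
Up to isomorphism, the ring $C(Y_e,\Z)\rtimes\Delta$ does not depend on $e$, and the ring $C(X_n,\Z)\rtimes\Lambda_n$ does not depend on $n$.
\end{proposition}

\begin{proof}
For a finite group $G$ acting on itself by left translations, we have $C(G,\Z)\rtimes G=\End(\Z[G])$. Hence
\[
C(Y_e,\Z)\rtimes\Delta=\Bigl(\bigotimes_j\End(\Z[D_j])\otimes C(\Z_2^2,\Z)\Bigr)\rtimes\Gamma,
\]
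where $\gamma$ acts on the $j$-th factor by conjugation with $\pi^{e_j}_{\bar\gamma}$. Conjugate the $j$-th factor by $M_j$ whenever $e_j=1$. By Proposition~\ref{matrix}, this automorphism carries the action of $\Gamma$ for the zero sequence to the action for $e$. This proves the first claim.

For the second claim, let $B=C(W,\Z)\rtimes N=\bigotimes_{i\in\Z}\End(\Z[E])$. This ring acts faithfully on $\Z[W]$, and each of its elements involves only finitely many sites. We have
\[
C(X_n,\Z)\rtimes\Lambda_n=\bigl(B\otimes C(\Sigma^2\times\Sigma,\Z)\bigr)\rtimes(\Gamma\times\langle t\rangle).
\]
Here $t$ acts on $B$ by the shift, and $\gamma$ acts on $B$ by $\beta^n_{\bar\gamma}$, where $\beta^n_g$ is conjugation with the permutation $w\mapsto g*w$ for the parameter $n$. So it suffices to find an automorphism $\Psi$ of $B$ which commutes with the shift and satisfies $\Psi\beta^0_g=\beta^n_g\Psi$.

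Given $m^0,m^1\in\End(\Z[D])$, let $\langle m^0,m^1\rangle_i\in B$ be the operator which applies $m^{\theta_i(\kappa)}$ to the coordinate $d_i$ and leaves all other coordinates unchanged. Such operators commute for different $i$, because none of them changes $\kappa$. Moreover, a given element of $B$ commutes with them for all but finitely many $i$. So if $m^0$ and $m^1$ are invertible, the conjugations by
\[
\prod_{|i|\le r}\langle m^0,m^1\rangle_i
\]
stabilize on each element of $B$ as $r\to\infty$. Their limit $\Psi(m^0,m^1)$ is an automorphism of $B$ which commutes with the shift, and it depends multiplicatively on the pair $(m^0,m^1)$.

By definition, $\beta^0_g=\Psi(\pi^0_g,\pi^0_g)$ and $\beta^n_g=\Psi(\pi^0_g,\pi^1_g)$. For $\Psi=\Psi(1,M)$, Proposition~\ref{matrix} therefore gives
\[
\Psi\beta^0_g=\Psi(\pi^0_g,M\pi^0_g)=\Psi(\pi^0_g,\pi^1_gM)=\beta^n_g\Psi.\qedhere
\]
\end{proof}

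\section{Recovering the finite symmetries}
\label{symm}

We now show that, unlike the rings, the orbit structures do distinguish between $\pi^0$ and $\pi^1$.

\subsection{The profinite systems}

\begin{proposition}
\label{profinite}
If $Y_e$ and $Y_{e'}$ are Kakutani equivalent, then $e_j=e'_j$ for all but finitely many $j$.
\end{proposition}

\begin{proof}
Take $\Phi\colon Y_e\to Y_{e'}$ and $c$ as in (\ref{coc}), and let $x\in Y_e$ be the identity element of the compact group $Y_e$. The functions $c(s,\cdot)$, $s\in S$, factor through a finite quotient of the $\Gamma$-space $Y_e$. By the cocycle identity, so do all the functions $c(\gamma,\cdot)$, $\gamma\in\Gamma$. Let $\Gamma_0$ be the kernel of the action on this quotient. Then $h=c(\cdot,x)$ is a homomorphism $\Gamma_0\to\Delta$.

The image of $h$ is finitely generated, so it lies in a subgroup of the form $(D_1\times\dots\times D_m)\rtimes\Gamma$. After replacing $\Gamma_0$ by a subgroup of finite index, we may assume that $h(\Gamma_0)\subseteq\Gamma$. Since the action is free and $\Phi$ has finite fibres, the kernel of $h$ is finite, hence trivial. Thus $h(\Gamma_0)$ has finite index in $\Gamma$, and it maps onto $F_j$ for all but finitely many $j$.

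Fix such a $j$, and suppose that $e_j=0$. Let $k_r$ be the largest divisor of $r!$ which is prime to $p_j\ell_j$. The $j$-th coordinate of $x$ is fixed by $\Gamma$, so $(k_r\gamma)x\to x$ as $r\to\infty$, for every $\gamma\in\Gamma_0$. Applying $\Phi$, we get $(k_rh(\gamma))\Phi(x)\to\Phi(x)$. As $k_r$ is invertible modulo $p_j\ell_j$, it follows that $h(\gamma)$ fixes the $j$-th coordinate of $\Phi(x)$. So $\pi^{e'_j}$ has a fixed point, which means that $e'_j=0$. Exchanging $e$ and $e'$ completes the proof.
\end{proof}

\subsection{Bounds for the cocycle}

For the subshifts, the cocycle need not be a homomorphism on any subgroup of finite index, and we need a different argument. Until the end of this section, $(\Lambda,X)=(\Lambda_n,X_n)$ and $(\Lambda',X')=(\Lambda_{n'},X_{n'})$. We fix a Kakutani equivalence $\varphi\colon U\to U'$ between them, and we use the notation of Section~\ref{review}. Distances refer to fixed product metrics. Let $\tau\colon\Lambda'\to\Z$ be the homomorphism which records the exponent of $t$.

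\begin{lemma}
\label{onesided}
For every $x\in X$, the function $\gamma\mapsto\tau(c(\gamma,x))$ on $\Gamma$ is bounded from above or from below.
\end{lemma}

\begin{proof}
Let $r_0\geq0$ be an integer which bounds the finite ones among $n$ and $n'$. Let $R\geq1$ be an integer which bounds $|\tau\circ c|$ on $S\times X$. We say that two points \emph{agree} on a set of sites if their $w$- and $z$-components coincide there. Put $I=[-R-r_0,R+r_0]$. Writing $\lambda\in\Lambda'$ in the form $a\gamma t^k$, we see:
\begin{quote}
$(\ast)$ If $\lambda x'_1$ and $\lambda x'_2$ agree on $I$, then $x'_1$ and $x'_2$ agree on $[\tau(\lambda)-R,\ \tau(\lambda)+R]$.
\end{quote}
By uniform continuity, there is $r$ such that changing the $w$-component of a point of $X$ at sites $i>r$ affects neither the functions $c(s,\cdot)$, $s\in S$, nor the $w$- and $z$-components of $\Phi$ on $I$. Let $N_m\subseteq N$ be the subgroup of elements supported in $[r+r_0+1,\ r+r_0+m]$.

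Take $a\in N_m$. For every $\gamma\in\Gamma$, the point $\gamma ax=\alpha_{\bar\gamma}(a)\gamma x$ differs from $\gamma x$ only in the $w$-component, and only at sites $i>r$. The cocycle identity gives $c(\gamma,ax)=c(\gamma,x)$. Moreover, the points
\[
c(\gamma,x)\Phi(ax)=\Phi(\gamma ax)\quad\text{and}\quad c(\gamma,x)\Phi(x)=\Phi(\gamma x)
\]
agree on $I$.

Now suppose that the lemma fails for $x$. The values of $\tau(c(\cdot,x))$ at neighbouring points of $\Gamma$ differ by at most $R$. So the intervals in $(\ast)$ for $\lambda=c(\gamma,x)$, $\gamma\in\Gamma$, cover $\Z$. Consequently, $\Phi(ax)$ has the same $w$- and $z$-components as $\Phi(x)$.

The $y$-component of $\Phi(ax)=c(a,x)\Phi(x)$ is determined by the image of $c(a,x)$ under the projection $\Lambda'\to\Gamma$. The element $a$ has word length $O(m)$ in $\Lambda$, so this image has length $O(m)$ in $\Z^2$. Hence $\Phi(N_mx)$ has $O(m^2)$ elements. This is impossible, because $N_mx$ has $|E|^m$ elements and the fibres of $\Phi$ have bounded size.
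\end{proof}

\begin{lemma}
\label{bounded}
There is a finite set $Q\subseteq\Lambda'$ with $c(\Gamma\times X)\subseteq Q\Gamma$.
\end{lemma}

\begin{proof}
We first show that $\tau\circ c$ is bounded on $\Gamma\times X$, by an argument of Gottschalk--Hedlund type \cite{GoHe}. Fix $w$ and $z$. The set $C=(F*w)\times\Sigma^2\times\{z\}$ is a minimal $\Gamma$-space, because $6\Gamma$ acts trivially on $W$ and minimally on $\Sigma^2$. By Lemma~\ref{onesided}, it is the union of the closed sets
\[
C_k^\pm=\{x\in C\colon \pm\tau(c(\gamma,x))\le k\text{ for all }\gamma\in\Gamma\},\qquad k\in\N.
\]
By Baire's theorem, one of them has nonempty interior in $C$, so finitely many of its translates cover $C$. The cocycle identity then shows that $\tau\circ c$ is bounded on one side on $\Gamma\times C$. As $c(\gamma,x)^{-1}=c(-\gamma,\gamma x)$, it is bounded on both sides.

If $(w_1,z_1)$ is close to $(w,z)$, then $c(s,(g*w_1,y,z_1))=c(s,(g*w,y,z))$ for all $s\in S$, $g\in F$ and $y\in\Sigma^2$. The same then holds with any $\gamma\in\Gamma$ in place of $s$. So by compactness, the bound can be chosen independently of $(w,z)$.

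Now write $\gamma$ as a sum of elements of $S$. This gives $c(\gamma,x)=\lambda_m\cdots\lambda_1$ with factors in the finite set $c(S\times X)$, and the numbers $k_j=\tau(\lambda_j\cdots\lambda_1)$ are uniformly bounded. With $k_0=0$, we have
\[
c(\gamma,x)=t^{k_m}\,(t^{-k_m}\lambda_mt^{k_{m-1}})\cdots(t^{-k_1}\lambda_1t^{k_0}).
\]
The factors in brackets lie in a fixed finite subset of $N\rtimes\Gamma\subseteq\Lambda'$. Since $N$ is locally finite and $\Gamma$ acts on it through $F$, this subset lies in $H\rtimes\Gamma$ for a finite $\Gamma$-invariant subgroup $H\subseteq N$. Thus $c(\gamma,x)\in t^{k_m}H\Gamma$.
\end{proof}

\begin{lemma}
\label{samey}
If $x_1,x_2\in U$ are sufficiently close and have the same $y$-component, then $\varphi(x_1)$ and $\varphi(x_2)$ have the same $y$-component.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the components $(w,z)$ through a finite group. So $\gamma x_1$ and $\gamma x_2$ are close, uniformly in $\gamma\in\Gamma$. In particular, $c(\gamma,x_1)=c(\gamma,x_2)$ for all $\gamma$.

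Let $\gamma'\in\Gamma$ and $x'=\varphi(x_1)$. By Lemma~\ref{bounded}, applied to $\varphi^{-1}$, we have $\Phi'(\gamma'x')=\lambda\gamma x_1$ with $\gamma\in\Gamma$ and with $\lambda$ in a fixed finite subset of $\Lambda$. We apply $\Phi$ and use (\ref{inv}) and freeness. This gives
\[
\gamma'=\mu\,c(\gamma,x_1),\quad\text{where }\mu=b'(\gamma'x')^{-1}c(\lambda,\gamma x_1).
\]
The element $\mu$ lies in a fixed finite subset of $\Lambda'$. Hence the two points $\gamma'\varphi(x_i)=\mu\Phi(\gamma x_i)$, $i=1,2$, are close, uniformly in $\gamma'$. So their $y$-components have the same symbols at the origin. As $\gamma'$ was arbitrary, the claim follows.
\end{proof}

\subsection{Local orbits}

Let $P$ be the group of homeomorphisms of $X$ of the form
\[
(a,g)\colon\ (w,y,z)\mapsto(a(g*w),y,z),\qquad a\in N,\ g\in F.
\]
It is normalized by $\Lambda$. Since $N$ acts freely, the stabilizer $P_x$ of a point $x$ embeds into $F$. Let $P'$ be the corresponding group for $X'$.

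For $g\ne0$, the map $(a,g)$ does not belong to the action of $\Lambda$. The decisive observation is that the groups $P_x$ are nevertheless visible in the orbit structure. They behave like holonomy groups for the closures of the $\Gamma$-orbits.

\begin{proposition}
\label{local}
Let $x\in U$. For all $x_1$ sufficiently close to $x$, we have
\[
\varphi(P_x\,x_1)=P'_{\varphi(x)}\,\varphi(x_1).
\]
\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the inclusion $\subseteq$. Fix $h=(a,g)\in P_x$. Let $x_1=(w_1,y_1,z_1)$ be close to $x$, so that $hx_1$ is close to $x$ as well. As $6\Gamma$ acts minimally on $\Sigma^2$, there are $\gamma_j\in\Gamma$ with $\bar\gamma_j=g$ and $\gamma_jy_1\to y_1$. Then $a\gamma_jx_1\to hx_1$, and therefore
\[
\varphi(hx_1)=\lim_j\ c(a,\gamma_jx_1)\,c(\gamma_j,x_1)\,\varphi(x_1).
\]
By Lemma~\ref{bounded}, the group elements on the right lie in $c(\{a\}\times X)\,Q\,\Gamma$. On the components $(w,z)$, the elements of this set act like the elements of a finite subset $Q_1$ of the group $P'\langle t\rangle$, and $Q_1$ does not depend on $x_1$. Together with Lemma~\ref{samey}, this shows that
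\[
\varphi(hx_1)=h'\varphi(x_1)\quad\text{for some }h'\in Q_1.
\]
If $h'\in Q_1$ does not fix $\varphi(x)$, then this equation fails at $x_1=x$, and hence in a neighbourhood of $x$. So for $x_1$ close enough to $x$, the element $h'$ fixes $\varphi(x)$. Since $\Sigma$ has no periodic points, it follows that $h'\in P'_{\varphi(x)}$.
\end{proof}

We call $x\in X$ \emph{singular} if $|P_x|=|F|$. In that case, all points of the fixed point set $\Fix(P_x)$ are singular. We call a set of singular points \emph{saturated} if it is $\Lambda$-invariant and contains, with each of its points $x$, a neighbourhood of $x$ in $\Fix(P_x)$.

\begin{corollary}
\label{invariant}
The systems $X$ and $X'$ have the same number of saturated sets.
\end{corollary}

\begin{proof}
Suppose that $\kappa$ is finitely supported and that every element of $D$ occurs infinitely often in $d$. As $\pi^0$ and $\pi^1$ are faithful, $g*w$ then differs from $w=(d,\kappa)$ at infinitely many sites, for every $g\neq0$. So the points with trivial stabilizer in $P$ are dense, and the same holds for $P'$. Thus $|P_x|$ is the largest size of a $P_x$-orbit in any neighbourhood of $x$. Proposition~\ref{local} now shows, for $x\in U$, that $|P_x|=|P'_{\varphi(x)}|$ and that $\varphi$ maps a neighbourhood of $x$ in $\Fix(P_x)$ onto a neighbourhood of $\varphi(x)$ in $\Fix(P'_{\varphi(x)})$.

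The sets $U$ and $U'$ meet every orbit. Hence $Z\mapsto\Lambda'\varphi(Z\cap U)$ is a bijection between the invariant subsets of $X$ and those of $X'$. Since $P_{\lambda x}=\lambda P_x\lambda^{-1}$, the conditions for an invariant set to be saturated need only be checked at the points of $U$ or $U'$, respectively. So the bijection preserves them in both directions.
\end{proof}

\section{Final result}
\label{final}

All that remains is to count the saturated sets. For $1\le n<\infty$, let $m_n$ be the number of orbits of the shift on the set of pairs of $n$-periodic sequences in $\F_2^{\Z}$. Put $m_0=1$ and $m_\infty=0$.

\begin{proposition}
\label{count}
The system $X_n$ has exactly $2^{m_n}$ saturated sets.
\end{proposition}

\begin{proof}
Let $x=(w,y,z)$ with $w=(d,\kappa)$. Call a site $i$ \emph{fixed} for $x$ if $d_i$ is a fixed point of the action $\pi^{\theta_i(\kappa)}$. This means that $\theta_i(\kappa)=0$ and that $d_i$ is a fixed point of $\pi^0$. The point $x$ is singular if and only if $g*w\in Nw$ for all $g\in F$, that is, if and only if all but finitely many sites are fixed. In particular, $X_\infty$ has no singular points, and its only saturated set is the empty one.

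Let $n<\infty$. If $n\geq1$ and $x$ is singular, then $\kappa$ coincides near $-\infty$ and $+\infty$ with $n$-periodic sequences $\kappa^-$ and $\kappa^+$. We define the \emph{type} of $x$ to be the shift orbit of the pair $(\kappa^-,\kappa^+)$. If $n=0$, we give all singular points the same type. The type is $\Lambda_n$-invariant, and taking $d_i=1$ for all $i$ shows that all $m_n$ types occur. We claim that the saturated sets are exactly the unions of type classes.

Let $x$ be singular, and let $I$ be a finite interval outside of which all sites are fixed for $x$. The elements of $P_x$ are $(a_g,g)$, $g\in F$, where $a_g=w(g*w)^{-1}$ is supported in $I$. So all sites outside $I$ are fixed for every $x_1\in\Fix(P_x)$. If $n\geq1$, the relations $\kappa_i=\kappa_{i+n}$ for $i\notin I$ determine $\kappa$ from finitely many of its entries. Hence every $x_1\in\Fix(P_x)$ close to $x$ has the same type as $x$. This shows that unions of type classes are saturated.

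Conversely, let $x$ lie in a saturated set $Z$, and let $x_1=((d',\kappa'),y_1,z_1)$ be a singular point of the same type. We move $x_1$ within its orbit in three steps.
\begin{enumerate}
\item If $n\geq1$, we apply a power of $t$ so that $\kappa'$ and $\kappa$ differ at only finitely many sites.
\item We apply an element of $6\Gamma\times\langle t^{\max(n,1)}\rangle$ so that $(y_1,z_1)$ is as close to $(y,z)$ as we wish. This preserves the property obtained in the first step.
\item We choose a long interval $I'\supseteq I$ which contains all sites that are not fixed for $x_1$ and, if $n\geq1$, all sites where $\kappa'$ differs from $\kappa$. We apply the element of $N$ which replaces $(d',\kappa')$ by $(d,\kappa)$ on $I'$.
\end{enumerate}
The resulting point has the same values $\theta_i$ as $x$. Its $w$-component coincides with that of $x$ on $I'$, and all sites outside $I'$ are fixed for it. So it lies in $\Fix(P_x)$. Since it can be made arbitrarily close to $x$, we conclude that $x_1\in Z$.
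\end{proof}

For a prime $n$, we have $m_n=4+(4^n-4)/n$. These numbers are distinct and larger than $1$. By Corollary~\ref{invariant}, no two of the systems $X_\infty,X_0,X_2,X_3,X_5,\dots$ are Kakutani equivalent. For the first family, note that $\{0,1\}^{\N}$ has continuum many classes modulo finite changes. Combining this with Lemma~\ref{basic} and Propositions~\ref{rings} and~\ref{profinite}, we have proved our main theorem.

\begin{theorem}
\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The countable metabelian group $\Delta$ has continuum many free minimal actions on the Cantor set which are pairwise not Kakutani equivalent, and whose crossed products over $\Z$ are all isomorphic as rings.
\item[(b)] Let $n$ run through $0$, $\infty$ and the primes. Then the $X_n$ are free minimal subshifts over finitely generated solvable groups $\Lambda_n$, and they are pairwise not Kakutani equivalent. The finitely generated rings $C(X_n,\Z)\rtimes\Lambda_n$ are all isomorphic. For $n=0$ and $n=\infty$, the acting group is the same.
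\end{enumerate}
In particular, in each family no two actions are continuously orbit equivalent, although their crossed products are isomorphic over every commutative ring.
\end{theorem}

Thus a minimal principal Hausdorff ample groupoid is not determined by the collection of all its Steinberg algebras. By Theorems~\ref{diag} and~\ref{star}, the integral crossed products in each family are pairwise non-isomorphic as rings with involution.

Neither family can be made larger in cardinality. A countable ring has at most continuum many subrings, so by Theorem~\ref{diag} it arises from at most continuum many systems, up to continuous orbit equivalence. If $C(X,\Z)\rtimes\Lambda$ is finitely generated, then it is generated by finitely many functions together with finitely many elements $u_\lambda^{\pm1}$. The diagonal is then generated by the conjugates of these functions under products of these elements. So only countably many subrings of a finitely generated ring can occur as diagonals, and the ring arises from at most countably many systems.

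Our construction relies on finite subgroups of the acting group, which supply the matrix rings in Section~\ref{iso}. It does not decide the isomorphism problem for actions of torsion-free groups.

\end{document}
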